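\documentclass[11pt]{article}

\usepackage[letterpaper,centering,left=1.25in,right=1.25in,top=1in,bottom=1in]{geometry}
\usepackage[all]{xy}
\usepackage{mathptmx}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\rmA}{\mathrm{A}}
\newcommand{\rmB}{\mathrm{B}}
\newcommand{\rmC}{\mathrm{C}}
\newcommand{\rmE}{\mathrm{E}}
\newcommand{\rmF}{\mathrm{F}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmK}{\mathrm{K}}
\newcommand{\rmS}{\mathrm{S}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Groups}{\mathrm{Groups}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\Wh}{\mathrm{Wh}}
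\newcommand{\Sets}[1]{#1\text{\upshape--Sets}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\hAut}{hAut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\cre}{cr}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Assembly maps for nilpotent Lawvere theories\\ and Waldhausen's algebraic K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

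The Kronecker product of Lawvere theories induces a pairing of their algebraic K-theory spectra that generalizes Loday's assembly map. We identify this pairing whenever the first theory is nilpotent and the second is arbitrary. The main point is that the K-theory of a nilpotent theory is the K-theory of a ring spectrum, its stabilization. It follows that the K-theory spectra of the theories of nilpotent groups converge to Waldhausen's A-theory of a point, and not to the K-theory of the theory of all groups, and that their assembly maps converge to Waldhausen's. This answers questions of Bohmann and Szymik. It also follows that the A-theory of a point can be built from wedges of spheres of any single dimension $d\geqslant2$.


\section{Introduction}

For any two Lawvere theories $S$ and $T$, Bohmann and Szymik~\cite[Thm.~1.1]{BS} construct a natural morphism
\begin{equation}\label{eq:pairing}
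\rmK(S)\wedge\rmK(T)\longrightarrow\rmK(S\otimes T)
\end{equation}
of spectra. Here $\rmK(T)$ is the group completion of the groupoid of finitely generated free $T$--models, and $S\otimes T$ is the Kronecker product. For the theory $S$ of abelian groups and the theory $T$ of $G$--sets, this is Loday's assembly map~\cite{Loday}. They propose to leave the linear setting by letting $S$ run through the theories $\Nil_c$ of nilpotent groups of class at most $c$, and they ask if the resulting towers converge to the corresponding spectra for the theory of all groups. Their theorem provides the morphisms in these towers, but for $c\geqslant2$ it does not describe them. Even the spectra $\rmK(\Nil_c)$, which encode the stable homology of the automorphism groups of free nilpotent groups, have only been computed rationally: Szymik~\cite{Szymik:rational} shows that $\rmK(\Nil_c)\to\rmK(\bbZ)$ is a rational equivalence. At the other end of the tower, Galatius~\cite{Galatius} shows that $\rmK(\Groups)$ is the sphere spectrum $\bbS$.

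In this article, we describe~\eqref{eq:pairing} integrally, for all nilpotent $S$ and all $T$. A theory is \emph{nilpotent} if its models are groups with further operations that preserve the neutral element, and if there is a number $c$ such that every operation is determined by its restrictions to $c$ variables (Definition~\ref{def:nilpotent}). Besides rings and the theories $\Nil_c$, examples include the theories of nilpotent Lie, associative, or commutative algebras over any commutative ring. Schwede~\cite{Schwede} attaches to every pointed theory $S$ a connective ring spectrum $S^\st$, whose modules are the spectra of simplicial $S$--models. Passing to suspension spectra gives a morphism $\rmK(S)\to\rmK(S^\st)$.

\begin{theorem}\label{thm:A}
Let $S$ be a nilpotent Lawvere theory, and let $T$ be any Lawvere theory. Then $S\otimes T$ is nilpotent, and the pairing~\eqref{eq:pairing} is the top row of a natural commutative square
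\[
\xymatrix{
\rmK(S)\wedge\rmK(T)\ar[r]\ar[d]_-\sim&\rmK(S\otimes T)\ar[d]^-\sim\\
\rmK(S^\st)\wedge\rmK(T)\ar[r]&\rmK((S\otimes T)^\st)
}
\]
in which both vertical morphisms are equivalences. For the theory $T$ of $G$--sets, the bottom row is the assembly map $\rmK(S^\st)\wedge\Sigma^\infty_+\rmB G\to\rmK(S^\st[G])$ of the ring spectrum $S^\st$.
\end{theorem}

This brings the methods available for ring spectra to bear on these theories. For instance, the difference between $\rmK(S)$ and the K-theory of the ring $\bbZ\otimes S$ is computed by topological cyclic homology (Corollary~\ref{cor:TC}), and it vanishes after inverting $c!$ (Theorem~\ref{thm:local}). It also allows us to find the limit of the nilpotent interpolation. We write $\rmA(X)$ for Waldhausen's algebraic K-theory of a space $X$.

\begin{theorem}\label{thm:B}
For every group $G$, the homotopy limit over $c$ of the morphisms
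\[
\rmK(\Nil_c)\wedge\rmK(\Sets G)\longrightarrow\rmK(\Nil_c\otimes\Sets G)
\]
is Waldhausen's assembly map $\rmA(*)\wedge\Sigma^\infty_+\rmB G\to\rmA(\rmB G)$. On both sides, the map from the limit to the $c$--th stage is an isomorphism on $\pi_i$ for $c\geqslant2^{i-1}$. In particular,
\[
\holim_c\rmK(\Nil_c)\simeq\rmA(*).
\]
\end{theorem}

Thus the tower $\rmK(\Nil_c)$ misses $\rmK(\Groups)$ by exactly the smooth Whitehead spectrum of a point. The tower $\rmK(\Nil_c)\wedge\rmK(T)$ converges to $\rmK(\Groups)\wedge\rmK(T)$ if and only if $\rmK(T)$ is contractible. This settles two of the three convergence questions at the end of~\cite{BS}, and we settle the third for a large class of theories, including all theories of group actions (Theorem~\ref{thm:convergence}). As a by-product, the limit over the dimension of the spheres in Waldhausen's construction of $\rmA(*)$ turns out to be constant from dimension $2$ on (Theorem~\ref{thm:spheres}).

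The closest earlier work is~\cite{Szymik:rational}, from which we take the idea of applying Scorichenko's theorem~\cite{Scorichenko,Djament} and Pirashvili's vanishing lemma~\cite{Pirashvili} to the automorphism groups of free nilpotent groups. There, the contributions of the lower central series are shown to vanish rationally. Integrally they do not vanish, and we show instead that they are unchanged by suspension. The ring spectra $\Nil_c^\st$, and the observation that they converge to $\bbS$ by a theorem of Curtis~\cite{Curtis}, are due to Schwede~\cite{Schwede}. The plan of reducing to split square-zero extensions, and then to multilinear functors, is modeled on the proof of the Dundas--Goodwillie--McCarthy theorem~\cite{DGM}.

Section~\ref{sec:theories} introduces nilpotent theories, presents them as iterated central extensions, and sets up their stabilization. Section~\ref{sec:suspension} contains the proof of Theorem~\ref{thm:A}. In Section~\ref{sec:linear} we compare the result with the linear assembly maps. Section~\ref{sec:actions} treats group actions and proves Theorem~\ref{thm:B}, and the final Section~\ref{sec:convergence} deals with the convergence questions and with wedges of spheres.


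\section{Nilpotent theories and their stabilization}\label{sec:theories}

We use the notation of~\cite{BS}. A Lawvere theory $T$ has free models $T_r$ on $\underline r=\{1,\dots,r\}$, these form the category $\bfF_T$, and $\rmK(T)$ is the spectrum of the symmetric monoidal groupoid $\bfF_T^\times$ of isomorphisms. The models of $S\otimes T$ are the $T$--models in $S$--models. A ring is identified with the theory of its modules. Accordingly, the K-theory of a ring or connective ring spectrum always means that of its free modules, which differs from the projective version only in $\pi_0$.

\subsection{Nilpotent theories}

We call a theory $T$ \emph{group-based} if it comes with a morphism $\Groups\to T$ and $T_0$ has only one element. Its models are then groups, and all operations preserve the neutral element $1$. Morphisms between such theories are taken under $\Groups$. The elements of $T_m$ are \emph{words} in variables $x_1,\dots,x_m$. For $I\subseteq\underline m$, the restriction $w|_I\in T_m$ of a word $w$ is obtained by setting $x_i=1$ for $i\notin I$.

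\begin{definition}\label{def:nilpotent}
A word $w$ has \emph{order at least $j$} if $w|_I=1$ whenever $|I|<j$. A group-based theory is \emph{nilpotent of class at most $c$} if every word of order at least $c+1$ is trivial.
\end{definition}

This is a form of the commutator calculus for groups with operators that goes back to Higgins~\cite{Higgins}. We prove the little that we need.

\begin{examples}\label{ex:nilpotent}
Rings are nilpotent of class at most $1$. A theory of non-unital algebras in which all products of $c+1$ elements vanish is nilpotent of class at most $c$, because a word is a sum of monomials that involve at most $c$ variables each. The theory $\Nil_c$ is also nilpotent of class at most $c$. Its free models are $\rmF_m/\Gamma_{c+1}$, where $\Gamma_j$ is the lower central series of the free group $\rmF_m$. By the theorem of Magnus and Witt, the quotient $\Gamma_j/\Gamma_{j+1}$ embeds naturally into $(\bbZ^m)^{\otimes j}$, where elements are determined by their restrictions to $j$ variables. By induction on $j$, a word of order at least $c+1$ lies in $\Gamma_{j+1}$ for all $j\leqslant c$.
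\end{examples}

\begin{proposition}\label{prop:ideal}
Let $T$ be any theory. If $S$ is group-based, then so is $S\otimes T$. If $S$ is nilpotent of class at most $c$, then so is $S\otimes T$.
\end{proposition}

\begin{proof}
In a model of $S\otimes T$, every $T$--operation $t$ is a morphism of $S$--models. It therefore preserves $1$, which gives the first claim. It is also the product of the unary operations $x\mapsto t(1,\dots,x,\dots,1)$, and these are endomorphisms of $S$--models. Hence every word $w\in(S\otimes T)_m$ can be written as
\[
w=v(\alpha_1x_{i(1)},\dots,\alpha_nx_{i(n)}),
\]
where $v\in S_n$ and the $\alpha_l$ are composites of such unary operations. For $I\subseteq\underline m$, put $I'=i^{-1}(I)$. Then $v|_{I'}$ represents $w|_I$ in the same way.

Suppose that $w$ has order at least $c+1$, and let $|I|\leqslant c$. Replacing $v$ by $v\cdot(v|_{I'})^{-1}$ does not change $w$. It achieves $v|_{I'}=1$, and it preserves any equation $v|_J=1$ that held before. After doing this for all such $I$, the word $v$ has order at least $c+1$. So $v=1$, and $w=1$.
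\end{proof}

For a model $X$ of a group-based theory, let $\gamma_jX$ be the set of values in $X$ of the words of order at least $j$. We have $X=\gamma_1X\supseteq\gamma_2X\supseteq\cdots$. Tuples are multiplied entry by entry.

\begin{lemma}\label{lem:commutators}
Let $u$ be a word in $m$ variables, let $y\in X^m$, and let $a\in(\gamma_jX)^m$.
\begin{enumerate}
\item[\upshape(1)] We have $u(ya)u(y)^{-1}\in\gamma_jX$. Consequently, $\gamma_jX$ is a submodel and a normal subgroup, and $X/\gamma_jX$ is a model.
\item[\upshape(2)] We have $u(ya)\equiv u(y)u(a)$ modulo $\gamma_{j+1}X$.
\item[\upshape(3)] If $j\geqslant2$ and $u$ has order at least $i$, then $u(ya)\equiv u(y)$ modulo $\gamma_{i+1}X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a_l=v_l(z_l)$ for words $v_l$ of order at least $j$ in disjoint sets $z_l$ of new variables. We regard all expressions as words in the $y_l$ and the $z_l$, and we set some of these variables equal to $1$. If fewer than $j$ variables remain, then all $a_l$ are trivial, and this gives the first claim in~(1). The consequences follow by taking $y=1$, or $u=x_1x_2x_1^{-1}$. If at most $j$ variables remain, then all $y_l$ or all $a_l$ are trivial. In both cases $u(ya)=u(y)u(a)$, which gives~(2). For~(3), suppose that at most $i$ variables remain. If all $a_l$ are trivial, then $u(ya)=u(y)$. Otherwise some $z_l$ retains two variables. Then at most $i-1$ indices $l$ retain any variable, and $u(ya)=1=u(y)$.
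\end{proof}

\subsection{Central extensions}

For a functor $F$ from an additive to an abelian category, there is the natural decomposition
\[
F(P_1\oplus\dots\oplus P_p)=\bigoplus_{I\subseteq\underline p}\cre_{|I|}F(P_i\mid i\in I)
\]
into cross effects. The summand $\cre_pF(P_1,\dots,P_p)$ is the image of $\prod_i(1-F(\pi_i))$, where $\pi_i$ is the idempotent that kills $P_i$, and $\cre_0F=F(0)$. Cross effects are exact in $F$. The functor $F$ is \emph{reduced} if $F(0)=0$, and it is \emph{polynomial} of degree at most $d$ if $\cre_{d+1}F=0$. For a ring $R$, let $\calA_R$ be the abelian category of reduced polynomial functors from $\bfF_R$ to $R$--modules.

The following is a case of the linear extensions of Baues and Wirsching~\cite{BW}; see~\cite{JP} for their use with theories.

\begin{definition}
Let $U$ be a group-based theory with a morphism $U\to R$ to a ring, written $f\mapsto\bar f$, and let $A\in\calA_R$. A \emph{central extension} of $U$ by $A$ is a morphism $U'\to U$ of group-based theories together with central extensions $A(R^s)\to U'_s\to U_s$ of groups, subject to the following condition. Write $f+a$ for the resulting action of $a\in A(R^s)^r=\Hom_R(R^r,A(R^s))$ on $f\in(U'_s)^r=\bfF_{U'}(U'_r,U'_s)$. Then
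\begin{equation}\label{eq:composition}
(g+b)\circ(f+a)=g\circ f+\big(A(\bar g)a+b\bar f\big).
\end{equation}
A theory is \emph{built from $R$} if it arises from $R$ by finitely many central extensions.
\end{definition}

Formula~\eqref{eq:composition} also defines a split extension $U\ltimes A$, with free models $U_s\times A(R^s)$, which is functorial in $A$. If $U'\to U$ is a central extension by $N$, then so is $U'\ltimes A\to U\ltimes A$. By~\eqref{eq:composition}, the $(q+1)$--fold fiber power of the latter morphism is
\begin{equation}\label{eq:Cech}
U'\ltimes(A\oplus N^q),
\qquad\text{via}\qquad
(f_0,\dots,f_q;a)\longmapsto(f_0;a,f_1-f_0,\dots,f_q-f_{q-1}).
\end{equation}
The fiber powers form a simplicial theory, the \v Cech nerve. Under~\eqref{eq:Cech}, its degeneracies are induced by the $q$ inclusions $N^{q-1}\to N^q$ that insert a zero.

\begin{proposition}\label{prop:tower}
Let $T$ be nilpotent of class at most $c$, and let $R=\bbZ\otimes T$. There is a tower
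\[
T=T[c]\longrightarrow T[c-1]\longrightarrow\cdots\longrightarrow T[1]=R
\]
in which $T[j]\to T[j-1]$ is a central extension by a functor $A_j\in\calA_R$. For all integers $n$, we have $A_j(n\cdot\id)=n^j\cdot\id$.
\end{proposition}

\begin{proof}
Let $T[j]$ be the theory of those $T$--models $X$ with $\gamma_{j+1}X=1$. Its free models are $T_m/\gamma_{j+1}T_m$. By Lemma~\ref{lem:commutators}(2), all operations in a $T[1]$--model are group homomorphisms. Conversely, if they are, then every word acts as the product of its restrictions to single variables, so that $\gamma_2X=1$. By the Eckmann--Hilton argument, $T[1]=\bbZ\otimes T$, and this is the theory of modules over the ring $R$ of its unary operations.

For $j\geqslant2$, set $A_j(R^m)=\gamma_jT_m/\gamma_{j+1}T_m$. By part~(2) of the lemma, this is an $R$--module and central in $T[j]_m$. By part~(3), the map that $f\colon T_m\to T_{m'}$ induces on it depends only on $\bar f$. So $A_j$ is a reduced functor on $\bfF_R$. Given $w\in T[j]_s$, $a\in A_j(R^s)$, $g\in(T[j]_t)^s$, and $b\in A_j(R^t)^s$, parts~(2) and~(3) show that substituting $gb$ into $wa$ gives $w(g)\,a(g)\,w(b)$. This is~\eqref{eq:composition}.

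To bound the degree, divide the variables into blocks numbered $0,\dots,j$. Let $\pi_i$ set the $i$--th block equal to $1$, and put $\delta_i(w)=w\cdot\pi_i(w)^{-1}$. The word $\delta_0\cdots\delta_j(w)$ is killed by every $\pi_i$, so it has order at least $j+1$. Hence $\cre_{j+1}A_j=0$.

Finally, let $w\in T_m$ have order at least $j$, and decompose its class in $A_j(R\oplus\dots\oplus R)$ into cross effects. The components with $|I|<j$ vanish by the definition of order, and those with $|I|>j$ vanish by the degree bound. That bound also makes $\cre_jA_j$ additive in each variable. So $n\cdot\id$ multiplies the class of $w$ by $n^j$. Every element of $A_j(P)$ is the image of such a class under some map $R^m\to P$.
\end{proof}

\subsection{Stabilization}\label{sec:stabilization}

Let $T$ be group-based. For a pointed set $X$, let $T(X)$ be the free model on $X$ with the base point set equal to $1$. We extend this degreewise to pointed simplicial sets. Let $\rmS^k$ be the $k$--th smash power of $\rmS^1=\Delta^1/\partial\Delta^1$. We define $\bfF_T^{(k)}$ as the simplicial category of the simplicial models $T(\underline r_+\wedge\rmS^k)$ for $r\geqslant0$. Its mapping spaces
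\[
\bfF_T^{(k)}(r,s)=\Map_*\big(\underline r_+\wedge\rmS^k,\,T(\underline s_+\wedge\rmS^k)\big)
\]
are simplicial groups, and they have the derived homotopy type because simplicial groups are Kan complexes. The natural maps $T(X)\wedge\rmS^1\to T(X\wedge\rmS^1)$ give sum-preserving suspension functors
\[
\bfF_T=\bfF_T^{(0)}\longrightarrow\bfF_T^{(1)}\longrightarrow\bfF_T^{(2)}\longrightarrow\cdots,
\]
with colimit $\bfF_T^{(\infty)}$.

For $0\leqslant k\leqslant\infty$, the homotopy equivalences in $\bfF_T^{(k)}$ form a simplicial object in permutative categories. Let $\rmK^{(k)}(T)$ be the spectrum obtained by applying the K-theory functor of Elmendorf and Mandell~\cite{EM} degreewise and realizing. Then $\rmK^{(0)}(T)=\rmK(T)$, and $\rmK^{(\infty)}(T)$ is the homotopy colimit of the $\rmK^{(k)}(T)$. Let $\calG^{(k)}(T)$ be the colimit over $r$ of the monoids of homotopy automorphisms of the object $r$. The group completion theorem~\cite{McDuffSegal} gives a natural isomorphism
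\begin{equation}\label{eq:completion}
\rmH_*(\Omega^\infty_0\rmK^{(k)}(T))\cong\rmH_*(\rmB\calG^{(k)}(T)).
\end{equation}

The category $\bfF_T^{(\infty)}$ is the category of the suspension spectra of the models $T_r$. Schwede~\cite[Thm.~4.4]{Schwede} shows that connective spectra of simplicial $T$--models are equivalent to modules over a ring spectrum $T^\st$, whose underlying spectrum consists of the spaces $T(\rmS^k)$. The suspension spectrum of $T_r$ corresponds to the free module of rank $r$. Therefore
\[
\rmK^{(\infty)}(T)=\rmK(T^\st)
\]
is the K-theory of this ring spectrum in its group completion form~\cite[\S2.3]{Waldhausen},~\cite[VI.7]{EKMM}.

We need to see what central extensions become after suspension. For $P\in\bfF_R$ and a degreewise finite pointed simplicial set $X$, write $P\otimes X$ for the tensor product of $P$ with the reduced free simplicial abelian group on $X$. For $A\in\calA_R$, the simplicial module $A(P\otimes\rmS^k)$ is the diagonal of a $k$--fold simplicial module that vanishes if one of the $k$ degrees is zero. By the Eilenberg--Zilber theorem, it is $(k-1)$--connected. We set
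\[
A^{(k)}(P)=\Map_*(\rmS^k,A(P\otimes\rmS^k)).
\]
For finite $k$ this is a simplicial object in $\calA_R$, and we let $A^{(\infty)}$ be the colimit along suspension. For any functor $M$ from $\bfF_R$ to $R$--modules, we also set
\[
V(M)=\colim_r\Hom_R(R^r,M(R^r)),
\]
using the standard projections in the source and the standard inclusions in the target. The group $\GL(R)$ acts on it by conjugation. The construction $V$ is exact, and we apply it degreewise to simplicial objects and to complexes.

\begin{lemma}\label{lem:extension}
Let $U$ be built from $R$, and let $0\leqslant k\leqslant\infty$.
\begin{enumerate}
\item[\upshape(1)] The functor $\bfF_R\to\bfF_R^{(k)}$ is a weak equivalence on mapping spaces. The functor from the homotopy category of $\bfF_U^{(k)}$ to $\bfF_R$ is full and reflects isomorphisms. In particular, $\pi_0\rmK^{(k)}(U)=\rmK_0(R)$.
\item[\upshape(2)] If $U'\to U$ is a central extension by $A$, then $\calG^{(k)}(U')\to\calG^{(k)}(U)$ is degreewise surjective, and there is a natural homotopy fiber sequence
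\[
\rmB V(A^{(k)})\longrightarrow\rmB\calG^{(k)}(U')\longrightarrow\rmB\calG^{(k)}(U).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We can assume that $k$ is finite. The first claim holds because $R^s\otimes\rmS^k$ is an Eilenberg--Mac\,Lane space of type $(R^s,k)$.

For a central extension, the map $U'(\underline s_+\wedge\rmS^k)\to U(\underline s_+\wedge\rmS^k)$ is a surjection of simplicial groups with the $(k-1)$--connected kernel $A(R^s\otimes\rmS^k)$. Therefore $\bfF_{U'}^{(k)}(r,s)\to\bfF_U^{(k)}(r,s)$ is a Kan fibration that is onto on components, and hence in every degree. Its kernel is $\Hom_R(R^r,A^{(k)}(R^s))$. A $q$--simplex of a mapping space is a compatible family of maps indexed by the simplices of $\Delta^q$, and such families are composed termwise. So~\eqref{eq:composition} continues to hold.

If an endomorphism in $\bfF_{U'}^{(k)}$ has an image that is homotopic to the identity, then it is itself homotopic to one of the form $\id+a$, and that has the inverse $\id-a$. Together with surjectivity, this shows that a morphism is a homotopy equivalence if its image is. Part~(1) follows by induction. We also see that $\calG^{(k)}(U')\to\calG^{(k)}(U)$ is a surjective Kan fibration of grouplike monoids with kernel $V(A^{(k)})$, and this gives~(2).
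\end{proof}


\section{Invariance under suspension}\label{sec:suspension}

We first state the result on which everything else depends and deduce Theorem~\ref{thm:A} from it. Its proof takes up the rest of the section.

\begin{theorem}\label{thm:suspension}
If $T$ is a nilpotent Lawvere theory, then all the morphisms
\[
\rmK(T)\longrightarrow\rmK^{(1)}(T)\longrightarrow\rmK^{(2)}(T)\longrightarrow\cdots\longrightarrow\rmK(T^\st)
\]
are equivalences.
\end{theorem}

\begin{proposition}\label{prop:pairing}
For group-based $S$ and arbitrary $T$, there are natural morphisms
\[
\rmK^{(k)}(S)\wedge\rmK(T)\longrightarrow\rmK^{(k)}(S\otimes T),\qquad0\leqslant k\leqslant\infty,
\]
that commute with suspension and agree with~\eqref{eq:pairing} for $k=0$. For $k=\infty$ and $T=\Sets G$, we obtain the assembly map of the ring spectrum $S^\st$.
\end{proposition}

\begin{proof}
The morphism~\eqref{eq:pairing} is induced by a functor $\bfF_S\times\bfF_T\to\bfF_{S\otimes T}$ that sends $(S_m,T_n)$ to $(S\otimes T)_{mn}$ and preserves sums in each variable~\cite[Sec.~3]{BS}. In terms of pointed sets, it sends $(S(X),T_n)$ to $(S\otimes T)(\underline n_+\wedge X)$. Applying it degreewise gives simplicial functors
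\[
\bfF_S^{(k)}\times\bfF_T\longrightarrow\bfF_{S\otimes T}^{(k)}
\]
that commute with suspension. They preserve homotopy equivalences, and they are bilinear in each simplicial degree, with distributivity isomorphisms that only permute summands. By~\cite[Thm.~6.1]{EM}, bilinear functors naturally induce pairings of K-theory spectra, and we realize these.

For a monoid $M$ and $T=\Sets M$, we have $(S\otimes T)(X)=S(M_+\wedge X)$. The canonical map from $M_+\wedge S(\rmS^k)$ to $S(M_+\wedge\rmS^k)$ is a stable equivalence as $k$ varies, as it is for every $\Gamma$--space. So
\begin{equation}\label{eq:monoidring}
(S\otimes\Sets M)^\st\simeq S^\st[M].
\end{equation}
If $M=G$ is a group, then $\rmB\Aut(T_1)=\rmB G$ induces an equivalence $\Sigma^\infty_+\rmB G\simeq\rmK(T)$; see~\cite[Sec.~6]{BS}. Pairing with $T_1$ is extension of scalars from $S^\st$ to $S^\st[G]$, and $G$ acts on this functor by multiplication. This is Loday's definition of the assembly map, applied to $S^\st$.
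\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Proposition~\ref{prop:pairing} provides the square. The theory $S\otimes T$ is nilpotent by Proposition~\ref{prop:ideal}, so that Theorem~\ref{thm:suspension} applies to both vertical morphisms.
\end{proof}

We turn to Theorem~\ref{thm:suspension}. Fix a ring $R$ and an integer $k\geqslant0$. For a theory $U$ built from $R$, let $h_*(U)$ be the homology of the mapping cone of
\[
\rmC_*(\rmB\calG^{(k)}(U);\bbZ)\longrightarrow\rmC_*(\rmB\calG^{(k+1)}(U);\bbZ).
\]
To make an induction possible, we consider all split extensions of $U$ at once.

\begin{proposition}\label{prop:base}
We have $h_*(R\ltimes A)=0$ for all $A\in\calA_R$.
\end{proposition}

\begin{proposition}\label{prop:step}
Let $U$ be built from $R$, and let $U'\to U$ be a central extension. If $h_*(U\ltimes A)=0$ for all $A\in\calA_R$, then $h_*(U'\ltimes A)=0$ for all $A\in\calA_R$.
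\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:suspension}]
By Proposition~\ref{prop:tower}, the theory $T$ is built from $R=\bbZ\otimes T$. The two propositions show that $h_*(T\ltimes A)=0$ for all $A$, and we take $A=0$. By~\eqref{eq:completion}, the morphism $\rmK^{(k)}(T)\to\rmK^{(k+1)}(T)$ induces a homology isomorphism on the base point components of the infinite loop spaces. These are simple spaces, so it is an equivalence there. It is an isomorphism on $\pi_0$ by Lemma~\ref{lem:extension}(1).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Let $U'\to U$ be an extension by $N$, and consider the functors $F_t(A)=h_t(U'\ltimes A)$ on the additive category $\calA_R$. We show by induction on $m\geqslant0$ that
\begin{equation}\label{eq:induction}
\cre_pF_t=0\qquad\text{whenever $p\geqslant0$ and $t<p+m$.}
\end{equation}
This suffices, because $F_t=\cre_0F_t\oplus\cre_1F_t$.

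For $m=0$, we use the fiber sequence of Lemma~\ref{lem:extension}(2) for $U'\ltimes A\to U'$. It is natural in $A$, and its base does not depend on $A$. The fiber $\rmB V(A^{(k)})$ is connected, and it turns sums in $A$ into products. So the $p$--th cross effect of its homology is the reduced homology of a smash product of $p$ connected spaces, and it vanishes in degrees less than $p$. By the Serre spectral sequence, the same is true for the $p$--th cross effect of $\rmH_*(\rmB\calG^{(k)}(U'\ltimes A))$. This also applies to $k+1$, and the long exact sequence of the cone gives~\eqref{eq:induction} for $m=0$.

For the inductive step, we use the \v Cech nerve~\eqref{eq:Cech} of $U'\ltimes A\to U\ltimes A$. The mapping spaces of $\bfF^{(k)}$ commute with fiber products of theories, and homotopy equivalences are detected over $R$ by Lemma~\ref{lem:extension}(1). So $\rmB\calG^{(k)}$ takes this \v Cech nerve to the \v Cech nerve of $\rmB\calG^{(k)}(U'\ltimes A)\to\rmB\calG^{(k)}(U\ltimes A)$. That map is degreewise surjective, so that its \v Cech nerve realizes to its target. The same holds for $k+1$. We obtain a first quadrant spectral sequence
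\[
F_t(A\oplus N^q)\Longrightarrow h_{q+t}(U\ltimes A)=0
\]
that is natural in $A$. We normalize in the $q$--direction and take the $p$--th cross effect in $A$. In view of the description of the degeneracies in~\eqref{eq:Cech}, the result is a spectral sequence with
\[
\rmE^1_{q,t}=\cre_{p+q}F_t(A_1,\dots,A_p,\underbrace{N,\dots,N}_q)
\]
that converges to zero. If~\eqref{eq:induction} holds for $m$, then $\rmE^1_{q,t}=0$ for $t<p+q+m$. No differential leaves the position $(0,p+m)$. Those that enter it come from the positions $(r,p+m-r+1)$ with $r\geqslant1$, and these are zero. Hence $\rmE^1_{0,p+m}=\rmE^\infty_{0,p+m}=0$, which is~\eqref{eq:induction} for $m+1$.
\end{proof}

It remains to prove Proposition~\ref{prop:base}, and this is where the functors need to be polynomial. Let $\bfP$ be the category of finitely generated projective $R$--modules. For a bifunctor $D$ from $\bfP^{\mathrm{op}}\times\bfP$ to abelian groups, the Hochschild homology $\HH_*(\bfP;D)$ is given by the left derived functors of the coend. There is also the $\GL(R)$--module $D_\infty=\colim_rD(R^r,R^r)$.

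\begin{theorem}[{\bf Scorichenko~\cite{Scorichenko}}]\label{thm:Scorichenko}
Let $R$ be any ring, and let $D$ be polynomial in each variable. Then the homology of the homotopy fiber of $\rmB\!\GL(R)\to\rmB\!\GL(R)^+$ with coefficients in $D_\infty$ is isomorphic to $\HH_*(\bfP;D)$. In particular, if $\HH_*(\bfP;D)=0$, then $\rmH_*(\GL(R);D_\infty)=0$.
\end{theorem}

The statement is~\cite[Thm.~1.1]{FP}, and a published proof for arbitrary rings is in~\cite[\S5.2]{Djament}. We only use the last sentence, in combination with the following version of Pirashvili's vanishing lemma~\cite{Pirashvili}.

\begin{lemma}\label{lem:vanishing}
Let $D'(X;Y_0,\dots,Y_p)$ be a functor from $\bfF_R^{\mathrm{op}}\times\bfF_R^{p+1}$ to abelian groups that has degree at most $p$ in $X$, and that is reduced and polynomial in each $Y_i$. Put $D(X,Y)=D'(X;Y,\dots,Y)$. Then $\rmH_*(\GL(R);D_\infty)=0$.
\end{lemma}

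\begin{proof}
The functor $D'$ extends to the idempotent completion $\bfP$ of $\bfF_R$, with the same properties. The bifunctor $D$ is polynomial in each variable, so that it suffices to show $\HH_*(\bfP;D)=0$. There is an isomorphism
\[
\HH_*(\bfP;D)\cong\HH_*\big(\bfP^{p+1};D'(X_0\oplus\dots\oplus X_p;Y_0,\dots,Y_p)\big).
\]
Indeed, both sides are homological functors of an arbitrary $D'$. For the projective generators $D'=\bbZ[\Hom(X,B)\times\prod_i\Hom(C_i,Y_i)]$, the coefficients on both sides are again representable, and both sides are naturally $\bbZ[\prod_i\Hom(C_i,B)]$, concentrated in degree zero.

Since $D'$ has degree at most $p$ in $X$, the coefficients on the right are a sum of cross effects, each of which is independent of some $X_i$. Hochschild homology of a product of categories can be computed one factor at a time, and for such a summand we start with the $i$--th factor. There we find the homology of the category $\bfP$ with coefficients in a covariant functor of $Y_i$. This is the value of that functor at the terminal object $0$, and so it vanishes.
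\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:base}]
By Lemma~\ref{lem:extension}(1), the inclusion $\GL(R)\to\calG^{(k)}(R)$ is a weak equivalence. So is the inclusion of its preimage into $\calG^{(k)}(R\ltimes A)$. That preimage is the simplicial group $V(A^{(k)})\rtimes\GL(R)$, via $(g,a)\mapsto(ag^{-1},g)$. These identifications commute with suspension. We therefore have to show that
\begin{equation}\label{eq:orbits}
\Sigma^\infty\rmB V(A^{(k)})\longrightarrow\Sigma^\infty\rmB V(A^{(k+1)})
\end{equation}
induces a homology isomorphism on homotopy orbits for $\GL(R)$.

For a simplicial abelian group $V$ with Eilenberg--Mac\,Lane spectrum $\rmH V$, we have $\rmB V\simeq\Omega^\infty\Sigma\rmH V$. The Goodwillie tower of $\Sigma^\infty\Omega^\infty E$ is natural in the spectrum $E$, and its layers are $(E^{\wedge p})_{h\Sigma_p}$ for $p\geqslant1$. For $0$--connected $E$, the connectivity of the map to the $n$--th stage tends to infinity with $n$; see~\cite{Goodwillie,AK}. Homotopy orbits preserve connectivity and commute with each other. So it suffices to treat the smash powers of $\rmH V(A^{(k)})\to\rmH V(A^{(k+1)})$ in place of~\eqref{eq:orbits}. For bounded below complexes $M_1,\dots,M_p$ in $\calA_R$, set
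\[
\calH(M_1,\dots,M_p)=\rmH\bbZ\wedge\big(\rmH V(M_1)\wedge\dots\wedge\rmH V(M_p)\big)_{h\GL(R)}.
\]
In each variable, this preserves quasi-isomorphisms, cofiber sequences, and filtered colimits. Let $C$ be the cone of $A^{(k)}\to A^{(k+1)}$. Changing one smash factor at a time, we see that it suffices to prove
\begin{equation}\label{eq:goal}
\calH(C,M_2,\dots,M_p)\simeq*
\end{equation}
for all $p\geqslant1$ and all $M_2,\dots,M_p$.

To describe $C$, put $F(P)=A(P\otimes\rmS^k)$. This is $(k-1)$--connected, so that $A^{(k)}$ is naturally quasi-isomorphic to the $k$--fold desuspension of $F$. In the same way, the map $A^{(k)}\to A^{(k+1)}$ is the $(k+1)$--fold desuspension of the canonical map $F(P)\otimes\rmS^1\to F(P\otimes\rmS^1)$. In simplicial degree $q$, the latter is the inclusion $F_q(P)^q\to F_q(P^q)$ of the first cross effects, with cokernel
\[
\bigoplus_{I\subseteq\underline q,\ |I|\geqslant2}\cre_{|I|}F_q(P,\dots,P).
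\]
Consequently, $C$ is quasi-isomorphic to a bounded below complex whose terms have the form $N^\Delta(P)=N(P,P)$, for functors $N$ that are reduced and polynomial in both variables.

By filtering all complexes by their skeleta, we reduce~\eqref{eq:goal} to the case where $C=N^\Delta$ and the $M_i$ are single functors. For an integer $t$, define $D'(X;Y_0,\dots,Y_p)$ as
\[
\rmH_t\Big(\rmH\!\Hom_R(X,N(Y_0,Y_1))\wedge\rmH\!\Hom_R(X,M_2(Y_2))\wedge\dots\wedge\rmH\!\Hom_R(X,M_p(Y_p));\bbZ\Big).
\]
The homology of a smash product of Eilenberg--Mac\,Lane spectra is additive in each of the groups involved. So $D'$ has degree at most $p$ in $X$, and it is reduced and polynomial in each of the $p+1$ variables $Y_i$. The associated module $D_\infty$ is the $t$--th homology of $\rmH V(N^\Delta)\wedge\rmH V(M_2)\wedge\dots\wedge\rmH V(M_p)$. By Lemma~\ref{lem:vanishing}, the $\rmE^2$ page of the homotopy orbit spectral sequence for $\calH(N^\Delta,M_2,\dots,M_p)$ vanishes. This proves~\eqref{eq:goal}.
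\end{proof}


\section{Comparison with the linear assembly maps}\label{sec:linear}

A nilpotent theory $S$ maps to its linearization, the ring $R=\bbZ\otimes S$. In this section, we measure how much K-theory is lost on the way. The first result refines and extends the rational equivalence $\rmK(\Nil_c)\to\rmK(\bbZ)$ of~\cite{Szymik:rational}.

\begin{theorem}\label{thm:local}
Let $S$ be nilpotent of class at most $c$, with linearization $R$. For every theory $T$, both vertical morphisms in the square
\[
\xymatrix{
\rmK(S)\wedge\rmK(T)\ar[r]\ar[d]&\rmK(S\otimes T)\ar[d]\\
\rmK(R)\wedge\rmK(T)\ar[r]&\rmK(R\otimes T)
}
\]
are equivalences after inverting $c!$.
\end{theorem}

\begin{proof}
The theory $S\otimes T$ is nilpotent of class at most $c$, with linearization $R\otimes T$. So it suffices to consider $\rmK(S)\to\rmK(R)$, and by Theorem~\ref{thm:suspension} we may replace $\rmK$ by $\rmK^{(\infty)}$. Let $A_j$, for $2\leqslant j\leqslant c$, be the functors of Proposition~\ref{prop:tower}.

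By the Eilenberg--Zilber theorem, $\cre_2A_j(P\otimes\rmS^k,Q\otimes\rmS^k)$ is $(2k-1)$--connected. Hence the functors $\pi_iA_j^{(\infty)}$ are additive. The endomorphism $n\cdot\id$ thus acts on them both by $n$ and by $n^j$, and they are annihilated by the greatest common divisor of the numbers $n^j-n$. No prime $p>j$ divides it, since $x^j-x$ has at most $j$ roots in $\bbF_p$. So the homotopy groups of $\rmB V(A_j^{(\infty)})$ vanish after inverting $c!$, and so does its reduced homology. By Lemma~\ref{lem:extension} and~\eqref{eq:completion}, the map $\Omega^\infty\rmK^{(\infty)}(S)\to\Omega^\infty\rmK^{(\infty)}(R)$ is an isomorphism on $\pi_0$ and on homology with coefficients in $\bbZ[1/c!]$. The claim follows.
\end{proof}

At the remaining primes, trace methods apply.

\begin{corollary}\label{cor:TC}
For every nilpotent theory $S$ with linearization $R$, there is a homotopy pullback square
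\[
\xymatrix{
\rmK(S)\ar[r]\ar[d]&\TC(S^\st)\ar[d]\\
\rmK(R)\ar[r]&\TC(R).
}
\]
\end{corollary}

\begin{proof}
The map $S^\st\to\rmH R$ of connective ring spectra is an isomorphism on $\pi_0$; see~\cite{Schwede}. For any such map, the cyclotomic trace to integral topological cyclic homology is an equivalence on relative terms~\cite[Thm.~7.0.0.2]{DGM}. The relative K-theory is the same for free and for projective modules. Now use Theorem~\ref{thm:suspension}.
\end{proof}

\begin{example}
Let $R$ be a commutative ring, and let $S$ be the theory of non-unital commutative $R$--algebras in which products of $c+1$ elements vanish. Then $\Aut(S_r)$ is the group of automorphisms of the augmented algebra $R[x_1,\dots,x_r]/(x_1,\dots,x_r)^{c+1}$, the group of invertible $c$--jets. The stable homology of these groups is that of $\GL(S^\st)$, and it agrees with that of $\GL(R)$ once $c!$ is inverted in the coefficients.
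\end{example}


\section{Group actions and Waldhausen's assembly maps}\label{sec:actions}

The free simplicial group on a pointed simplicial set $X$ is a model for $\Omega\Sigma X$. So $\Groups^\st\simeq\bbS$ by Freudenthal's theorem, and~\eqref{eq:monoidring} gives
\[
\rmK^{(\infty)}(\Groups)\simeq\rmK(\bbS)=\rmA(*),
\qquad
\rmK^{(\infty)}(\Groups\otimes\Sets G)\simeq\rmK(\bbS[G])=\rmA(\rmB G).
\]
This is the version of A-theory defined by finite complexes~\cite{Waldhausen}, with $\pi_0=\bbZ$. For $S=\Groups$ and $k=\infty$, the pairing of Proposition~\ref{prop:pairing} is Waldhausen's assembly map. The link to nilpotent groups is Curtis's connectivity theorem; see also~\cite{IRS}.

\begin{theorem}[{\bf Curtis~\cite{Curtis}}]
If $F$ is an $n$--connected free simplicial group with $n\geqslant0$, then the term $\Gamma_jF$ of its lower central series is $(n+\lceil\log_2j\rceil)$--connected.
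\end{theorem}

\begin{proposition}\label{prop:connectivity}
Let $M$ be a monoid, let $1\leqslant k\leqslant\infty$, and put $\ell=\lceil\log_2(c+1)\rceil$. Then
\[
\rmK^{(k)}(\Groups\otimes\Sets M)\longrightarrow\rmK^{(k)}(\Nil_c\otimes\Sets M)
\]
is $(\ell+1)$--connected. In particular, it is an isomorphism on $\pi_i$ for $c\geqslant2^{i-1}$.
\end{proposition}

\begin{proof}
We can assume that $k$ is finite. The mapping spaces in the two categories $\bfF^{(k)}$ are finite powers of $\Omega^kF$ and $\Omega^k(F/\Gamma_{c+1}F)$, respectively, where $F$ is the free simplicial group on $M_+\wedge\underline s_+\wedge\rmS^k$. This group is $(k-1)$--connected, and $k\geqslant1$, so that $\Gamma_{c+1}F$ is $(k-1+\ell)$--connected. Hence the functor between the two categories is $\ell$--connected on mapping spaces. Since $\ell\geqslant1$, it is an isomorphism on homotopy categories. It therefore induces an $(\ell+1)$--connected map between the classifying spaces of the subcategories of homotopy equivalences. Group completion does not lower the connectivity of a map. Finally, the inequality $i\leqslant\ell$ is equivalent to $c\geqslant2^{i-1}$.
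\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The square in Theorem~\ref{thm:A} is natural in $S$. So the tower in question is equivalent to the tower of the pairings
\[
\rmK^{(\infty)}(\Nil_c)\wedge\rmK(\Sets G)\longrightarrow\rmK^{(\infty)}(\Nil_c\otimes\Sets G).
\]
The morphisms $\Groups\to\Nil_c$ map Waldhausen's assembly map into this tower. By Proposition~\ref{prop:connectivity}, for $M=1$ and $M=G$, the maps to the $c$--th stage are $(\ell+1)$--connected on both sides. For the left side, we also use that $\rmK(\Sets G)$ is connective.
\end{proof}

\begin{example}
In terms of automorphism groups, the case of the trivial group gives
\[
\colim_r\rmH_i(\Aut(\rmF_r/\Gamma_{c+1}\rmF_r);\bbZ)\cong\rmH_i(\Omega^\infty_0\rmA(*);\bbZ)\qquad\text{for }c\geqslant2^{i-1}.
\]
The colimit is attained by homological stability~\cite{Szymik:twisted}. From the known homotopy groups of $\rmA(*)$, see~\cite{BM}, we obtain
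\[
\begin{array}{llll}
\rmK_2(\Nil_c)\cong\bbZ/2&(c\geqslant2),\qquad&\rmK_3(\Nil_c)\cong\bbZ/24\oplus\bbZ/2&(c\geqslant4),\\
\rmK_4(\Nil_c)=0&(c\geqslant8),&\rmK_5(\Nil_c)\cong\bbZ&(c\geqslant16).
\end{array}
\]
For comparison, $\rmK_3(\Nil_1)=\rmK_3(\bbZ)\cong\bbZ/48$ and $\rmK_3(\Groups)\cong\bbZ/24$.
\end{example}

\begin{example}
For the infinite cyclic group $G$, Loday's assembly map is an equivalence, by the fundamental theorem of algebraic K-theory. By Theorem~\ref{thm:local}, the assembly map for $\Nil_c$ is then an equivalence after inverting $c!$. Integrally, it is not an equivalence for any $c\geqslant2$. On $\pi_2$, it agrees with Waldhausen's assembly map, so that its source is the finite group $\pi_2\rmA(*)\oplus\pi_1\rmA(*)$. As for the target, Waldhausen's computation~\cite{Waldhausen:I} of the first relative group of $\rmA(\rmB G)\to\rmK(\bbZ G)$ gives an exact sequence
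\[
\rmK_3(\bbZ G)\longrightarrow\HH_0(\bbZ G;\bbF_2G)\longrightarrow\pi_2\rmA(\rmB G).
\]
The group $\rmK_3(\bbZ G)\cong\rmK_3(\bbZ)\oplus\rmK_2(\bbZ)$ is finite, and the middle term is $\bbF_2G$. So the cokernel of the assembly map on $\pi_2$ is not even finitely generated.
\end{example}


\section{Convergence of the nilpotent interpolation}\label{sec:convergence}

Let $\Wh$ denote the cofiber of the unit $\bbS\to\rmA(*)$, the smooth Whitehead spectrum of a point. It is connective and of finite type~\cite{Dwyer}. It is not rationally trivial, because $\rmA(*)\to\rmK(\bbZ)$ is a rational equivalence~\cite{Waldhausen:I} and $\rmK_5(\bbZ)$ is infinite~\cite{Borel}.

\begin{theorem}\label{thm:convergence}
Let $T$ be a Lawvere theory.
\begin{enumerate}
\item[\upshape(1)] The cofiber of $\rmK(\Groups)\to\holim_c\rmK(\Nil_c)$ is $\Wh$. In particular, this morphism is not an equivalence, not even after completion at a prime.
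\item[\upshape(2)] The cofiber of $\rmK(\Groups)\wedge\rmK(T)\to\holim_c(\rmK(\Nil_c)\wedge\rmK(T))$ is $\Wh\wedge\rmK(T)$. This morphism is an equivalence if and only if $\rmK(T)$ is contractible.
\item[\upshape(3)] If $T$ admits a morphism to the theory of pointed sets, then the cofiber of $\rmK(\Groups\otimes T)\to\holim_c\rmK(\Nil_c\otimes T)$ has $\Wh$ as a retract. So this morphism is not an equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
The proof of Theorem~\ref{thm:B} identifies the morphism in~(1) with $\rmK(\Groups)\to\rmK^{(\infty)}(\Groups)=\rmA(*)$. By Galatius's theorem~\cite{Galatius}, its source is $\bbS$, and it sends the generator of $\pi_0$ to the class of the free module of rank one. So it is the unit. Since $\Wh$ is of finite type and not rationally trivial, we have $\rmH_*(\Wh;\bbF)\neq0$ for every prime field $\bbF$. This proves~(1).

The connectivity of $\rmA(*)\to\rmK(\Nil_c)$ tends to infinity, and $\rmK(T)$ is connective. So the homotopy limit in~(2) is $\rmA(*)\wedge\rmK(T)$, and the cofiber is as stated. If it is contractible, then the K\"unneth theorem gives $\rmH_*(\rmK(T);\bbF)=0$ for every prime field. The integral homology then vanishes, too, and $\rmK(T)$ is contractible by the Hurewicz theorem. The converse is clear.

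For~(3), note that the Kronecker product of a group-based theory $S$ with the theory of pointed sets is $S$ again. So $S$ is naturally a retract of $S\otimes T$, and the morphism in~(1) is a retract of the one in~(3).
\end{proof}

\begin{remark}
Both cases in~(2) occur: the theory of Cantor algebras of arity $2$ has contractible K-theory~\cite{SzymikWahl}. Part~(3) applies to the theories of actions of groups or monoids, and to those of semigroups, racks, and quandles, all of which have models in which every operation is a projection. In contrast, if $T$ has a binary operation with a two-sided unit, then $\Groups\otimes T=\bbZ\otimes T$ by the Eckmann--Hilton argument, and the tower in~(3) is constant and converges. We do not decide the convergence of that tower for the remaining theories $T$, although Theorem~\ref{thm:A} identifies each of its stages.
\end{remark}

Theorem~\ref{thm:convergence} shows that the nilpotence hypothesis in Theorem~\ref{thm:suspension} cannot be dropped. For the theory of groups, however, only the first suspension changes anything. Let $\hAut_*(X)$ be the monoid of pointed homotopy automorphisms of $X$.

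\begin{theorem}\label{thm:spheres}
For every $d\geqslant2$, the group completion of $\coprod_{r\geqslant0}\rmB\!\hAut_*(\bigvee_r\rmS^d)$, with respect to the wedge sum, is $\rmA(*)$. In particular, the stable homology
\[
\colim_r\rmH_*\Big(\rmB\!\hAut_*\big(\textstyle\bigvee_r\rmS^d\big);\bbZ\Big)\cong\rmH_*(\Omega^\infty_0\rmA(*);\bbZ)
\]
does not depend on $d\geqslant2$.
\end{theorem}

\begin{proof}
Kan's equivalence between simplicial groups and pointed connected spaces~\cite[Ch.~V]{GJ} identifies $\bfF_\Groups^{(d-1)}$ with the category of finite wedges of $d$--spheres. So the group completion is $\rmK^{(d-1)}(\Groups)$. Consider the commutative square
\[
\xymatrix{
\rmK^{(d-1)}(\Groups)\ar[r]\ar[d]&\rmK^{(\infty)}(\Groups)\ar[d]\\
\rmK^{(d-1)}(\Nil_c)\ar[r]&\rmK^{(\infty)}(\Nil_c).
}
\]
The bottom morphism is an equivalence by Theorem~\ref{thm:suspension}. Since $d-1\geqslant1$, Proposition~\ref{prop:connectivity} shows that both vertical morphisms are isomorphisms on $\pi_i$ once $c\geqslant2^{i-1}$. As $c$ is arbitrary, the top morphism is an equivalence.
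\end{proof}

\begin{remark}
Waldhausen~\cite{Waldhausen} obtains $\rmA(*)$ by letting both $r$ and $d$ tend to infinity. For fixed $d$, Freudenthal's theorem gives Theorem~\ref{thm:spheres} only in a range of degrees that grows with $d$. Homological stability in $r$ is studied in~\cite{Dwyer,MPP}. For $d=1$, the group completion is $\bbS$ by Galatius's theorem. The whole Whitehead spectrum of a point therefore appears in the single step from wedges of circles to wedges of $2$--spheres.
\end{remark}


\end{document}
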